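\documentclass[a4paper, 11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\OO}{O}

\begin{document}

\title[Compact quotients and sphere bundles]{Compact quotients of homogeneous spaces and sphere bundles: a proof by averaging}
\author{Claude}
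\date{Autonomous unpublished manuscript}

\begin{abstract}
Kassel, Morita, and Tholozan showed that when a reductive homogeneous space $G/H$ has a compact quotient $\Gamma \bs G/H$, the normal sphere bundle of its maximal compact subspace is fiber-homotopically trivial.
We give a short and elementary proof of their theorem.
The trivialization is explicit: it is obtained from a weighted average of the logarithms of the elements of~$\Gamma$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Problem and main theorem}

Consider a connected \emph{reductive homogeneous space} $G/H$, that is, the quotient of a real linear reductive Lie group $G$ by a reductive subgroup~$H$.
One says that $G/H$ \emph{admits compact quotients} if some discrete subgroup $\Gamma$ of $G$ acts on it properly discontinuously and cocompactly.
By a theorem of Borel \cite{Bor63}, this always happens when $H$ is compact.
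For noncompact $H$, deciding when it happens is an open problem, whose systematic study began with Kobayashi \cite{Kob89}.
Many obstructions are known: see for instance \cite{Kob89,Ben96,KT24,Li26} and the introduction of \cite{KMT26}.

Choose a maximal compact subgroup $K$ of $G$ for which $K_H = K \cap H$ is maximal compact in~$H$.
Write $o$ for the base point of $G/H$ and $X = K \cdot o \simeq K/K_H$ for its $K$-orbit.
Let $N$ be the normal bundle of this orbit, and $S(N)$ its sphere bundle.
A sphere bundle is \emph{fiber-homotopically trivial} if there is a map over the base, from it to a product sphere bundle, which restricts to a homotopy equivalence on every fiber (see Section~\ref{ss:Dold}).
The purpose of this paper is to give a simpler proof of the following result.

\begin{thm}[{Kassel--Morita--Tholozan \cite[Th.\,1.3]{KMT26}}] \label{thm:Main}
Let $G/H$ be a connected reductive homogeneous space admitting compact quotients.
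Then the sphere bundle $S(N)$ is fiber-homotopically trivial.
\end{thm}

In \cite{KMT26}, this theorem is combined with topological K-theory to exclude compact quotients for many spaces, among them the complex spheres $\OO(n+1,\C)/\OO(n,\C)$ with $n \neq 1,3,7$.

\subsection{An explicit trivialization}

Let $\g = \kk \oplus \p$ be the Cartan decomposition of the Lie algebra of~$G$.
Every $g \in G$ lies in $e^{\ell(g)} K$ for a unique $\ell(g) \in \p$, which we call its \emph{logarithm}.
Given a compact quotient $\Gamma \bs G/H$, take a compactly supported function $\varphi$ on $G/H$ whose $\Gamma$-translates form a partition of unity, and set
\begin{equation} \label{eqn:F}
F \colon G/H \to \p, \qquad F(x) = \sum_{\gamma \in \Gamma} \varphi(\gamma^{-1} x)\, \ell(\gamma).
\end{equation}
The fiber of $N$ at $o$ is the orthogonal complement $V$ of $\p \cap \h$ in~$\p$.
We show that $S(N)$ is trivialized by evaluating $F$ far from~$X$, projecting to $V$, and normalizing.

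\subsection{Relation to earlier work}

The only earlier proof of Theorem~\ref{thm:Main} that we know of is the original one \cite[\S\,3--4]{KMT26}.
It goes through the following steps:
\begin{itemize}
\item Selberg's lemma reduces the problem to a free action;
\item the bundle $G/K_H \to G/H$ is given a $\Gamma$-equivariant section, for which a compactness property is proved, following \cite{KT24};
\item this section is lifted to $G$ over~$V$, and Kobayashi's diffeomorphism $N \simeq G/H$ \cite[Lem.\,2.7]{Kob89} turns the lift into a proper map $X \times V \to N$;
\item since that map need not preserve fibers, it is corrected on the sphere bundles by a relative homotopy lifting argument \cite[Lem.\,3.5]{KMT26}.
\end{itemize}
None of these steps occurs here.
Torsion is harmless because \eqref{eqn:F} is an average in a vector space.
No correction is needed because we map $S(N)$ to a single sphere, and any such map defines a map over~$X$ to the product bundle.
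In their place we use the Lipschitz property of~$\ell$ and two short lemmas, all proved below.
From \cite{KMT26} we keep the idea of working on a sphere bundle of large radius and of testing a single fiber.

The individual ingredients are classical.
Lemma~\ref{lem:Angle} is a comparison inequality for right triangles in nonpositive curvature.
Lemma~\ref{lem:Cone} is a form of the easy direction of the properness criterion of Benoist \cite{Ben96} and Kobayashi \cite{Kob96}; we prove it with the extremum argument that Hunt \cite{Hun56} used for the conjugacy of maximal tori.
Using the logarithm of a nonpositively curved manifold as a Lipschitz map of degree one is familiar from the work of Gromov--Lawson \cite{GL80}.
Finally, our argument can be seen as a nonlinear version of the one by which Kobayashi--Yoshino \cite{KY05} trivialize $N$ for tangential homogeneous spaces (see also \cite[Fact\,6.1]{Toj21}).

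\subsection{Structure of the paper}

Section~\ref{s:Reminders} fixes notation and recalls standard facts.
Theorem~\ref{thm:Main} is proved in Section~\ref{s:Proof}, which ends with a by-product of the proof concerning tangential homogeneous spaces.

\section{Reminders: reductive homogeneous spaces and sphere bundles} \label{s:Reminders}

\subsection{Reductive homogeneous spaces} \label{ss:Reductive}

Let $\theta$ be a Cartan involution of $G$ preserving~$H$, with fixed subgroup $K$ and eigenspace decomposition $\g = \kk \oplus \p$.
Choose a symmetric bilinear form $B$ on $\g$, invariant under $G$ and~$\theta$, negative definite on $\kk$ and positive definite on~$\p$.
The Euclidean product $\langle u,u' \rangle = -B(\theta u, u')$ is $K$-invariant, agrees with $B$ on~$\p$, and makes $\ad_u$ self-adjoint for every $u \in \p$.
We write $|\cdot|$ for its norm.

Put $\p_H = \p \cap \h$, let $V$ be its orthogonal complement in~$\p$, and let $\pr \colon \p \to V$ be the orthogonal projection.
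The normal space to $X$ at $o$ is $\g/(\kk + \h) \simeq V$.
Therefore
\[
N = K \times_{K_H} V \qquad \text{and} \qquad S(N) = K \times_{K_H} S(V),
\]
where $S(V)$ is the unit sphere of~$V$.

The Cartan decompositions of $G$ and $H$ (see \cite[\S\,VII.2]{Kna02}) say that $(u,k) \mapsto e^u k$ is a diffeomorphism $\p \times K \to G$ which maps $\p_H \times K_H$ onto~$H$.
In particular, $G$ retracts onto $K$ by a map sending $H$ to~$K_H$.
As $G/H$ is connected, $H$ meets every component of~$G$, and so $K_H$ meets every component of~$K$.
Thus the identity component $K_0$ of $K$ acts transitively on~$X$.

\subsection{The logarithm}

The map $\ell \colon G \to \p$ defined by $g \in e^{\ell(g)} K$ is smooth and satisfies
\[
\ell(H) = \p_H, \qquad \ell(kgk') = \Ad_k \ell(g) \quad (g \in G,\ k,k' \in K).
\]
The sets $G_r = \{ g \in G \mid |\ell(g)| \leq r \}$ are compact, and are stable under inversion and under multiplication by $K$ on either side.
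Their interiors exhaust~$G$, so any compact subset of $G/H$ lies in $G_r \cdot o$ for large~$r$.

The next inequality expresses that the exponential map of $G/K$ does not decrease distances.
We include the usual proof.

\begin{fact} \label{fact:Lipschitz}
For all $g, g' \in G$, we have $|\ell(gg') - \ell(g)| \leq |\ell(g')|$.
\end{fact}

\begin{proof}
Let $a = \ell(g')$ and write $g e^{ta} = e^{u(t)} k(t)$ with $u(t) \in \p$ and $k(t) \in K$, so that $u(0) = \ell(g)$ and $u(1) = \ell(gg')$.
Differentiating with the formula for the derivative of $\exp$ \cite[Ch.\,II, Th.\,1.7]{Hel78}, and then taking $\p$-components, we get
\[
\Ad_k a = \frac{1 - e^{-\ad_u}}{\ad_u}\, \dot u + \dot k k^{-1},
\qquad \text{hence} \qquad
\Ad_k a = \frac{\sinh \ad_u}{\ad_u}\, \dot u.
\]
The last operator is self-adjoint with eigenvalues at least~$1$.
Thus $|\dot u| \leq |a|$, and we integrate over $[0,1]$.
\end{proof}

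\subsection{Fiber-homotopical triviality} \label{ss:Dold}

By a theorem of Dold \cite[Th.\,6.3]{Dol63}, if a map between two fiber bundles over a compact manifold covers the identity and is a homotopy equivalence on every fiber, then it has an inverse up to fiber-preserving homotopy.
Hence the definition in the introduction agrees with the one that asks for such an inverse, as in \cite[Def.\,3.2]{KMT26}.
This is our only use of Dold's theorem.

\section{Fiber-homotopical triviality of the normal sphere bundle} \label{s:Proof}

Throughout this section, $\Gamma$ is a discrete subgroup of $G$ acting properly discontinuously and cocompactly on $G/H$.
We denote by $\Cone$ the closed cone $\Ad_K(\p_H)$ in~$\p$.

\subsection{Preliminary lemmas}

\begin{lem} \label{lem:Angle}
For all $v \in V$ and $h \in H$, we have $\langle \ell(e^v h), v \rangle \geq |v|^2$.
\end{lem}

\begin{proof}
Let $u = \ell(e^v h)$ and $w = \ell(h)$.
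Fact~\ref{fact:Lipschitz}, applied to the products $e^v \cdot h$ and $e^{-v} \cdot (e^v h)$, gives $|u - v| \leq |w|$ and $|w + v| \leq |u|$.
Since $w \in \p_H$ is orthogonal to~$v$,
\[
2 \langle u, v \rangle = |u|^2 + |v|^2 - |u-v|^2 \geq |w+v|^2 + |v|^2 - |w|^2 = 2|v|^2. \qedhere
\]
\end{proof}

\begin{lem} \label{lem:Cone}
For each $r \geq 0$, only finitely many $\gamma \in \Gamma$ satisfy $\dist(\ell(\gamma), \Cone) \leq r$.
\end{lem}

\begin{proof}
Take such a $\gamma$, let $u = \ell(\gamma)$, and let $w$ be a point of $\Cone$ nearest to~$u$.
For $z \in \kk$, the curve $\Ad_{e^{tz}} w$ stays in $\Cone$ and has constant norm, so $B(\Ad_{e^{tz}} w, u)$ is maximal at $t = 0$.
Hence $0 = B([z,w],u) = B(z,[w,u])$.
Choosing $z = [w,u] \in \kk$ shows that $[w,u] = 0$, and so
\[
\gamma \in e^w e^{u-w} K \subset (KHK)\, G_r = K H G_r.
\]
Thus $\gamma$ sends some point of the compact set $G_r \cdot o$ into the compact set~$X$.
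By proper discontinuity, only finitely many elements of $\Gamma$ do so.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}

Take a continuous, compactly supported, nonnegative function on $G/H$ which is positive somewhere on each $\Gamma$-orbit, and divide it by the locally finite sum of its $\Gamma$-translates.
This gives a continuous function $\varphi \geq 0$, with compact support~$D$, such that $\sum_{\gamma} \varphi(\gamma^{-1} x) = 1$ for all~$x$.
In particular, the sets $\gamma D$ cover $G/H$.
Let $F$ be the continuous map \eqref{eqn:F}.

Fix $r$ so large that $D \subset G_r \cdot o$ and that $G_r$ contains the finitely many $\delta \in \Gamma$ with $\delta D \cap D \neq \varnothing$.
If $x \in \gamma D \cap \gamma' D$, then $\gamma^{-1}\gamma' \in G_r$, so $|\ell(\gamma') - \ell(\gamma)| \leq r$ by Fact~\ref{fact:Lipschitz}.
Averaging over $\gamma'$ yields
\begin{equation} \label{eqn:Close}
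|F(x) - \ell(\gamma)| \leq r \qquad \text{whenever } x \in \gamma D.
\end{equation}
If moreover $F(x) \in \Cone$, then $\gamma$ belongs to the finite set of Lemma~\ref{lem:Cone}.
Hence there exists $M \geq 0$ such that
\begin{equation} \label{eqn:Bounded}
F(x) \in \Cone \quad \Longrightarrow \quad |F(x)| \leq M.
\end{equation}

Fix $R > M + 2r$, and consider a point $x = k e^{Rv} \cdot o$ with $k \in K$ and $v \in S(V)$.
Choose $\gamma \in \Gamma$ with $x \in \gamma D$.
Then $k e^{Rv} h \in \gamma G_r$ for some $h \in H$.
By Fact~\ref{fact:Lipschitz} and \eqref{eqn:Close}, the vector $F(x)$ is within $2r$ of $\ell(k e^{Rv} h) = \Ad_k \ell(e^{Rv} h)$.
Lemma~\ref{lem:Angle} therefore gives
\begin{equation} \label{eqn:Acute}
\langle F(x), \Ad_k v \rangle \geq R - 2r > M.
\end{equation}
Thus $|F(x)| > M$, so $F(x) \notin \Cone$ by \eqref{eqn:Bounded}, and in particular $\pr F(x) \neq 0$.
As $x$ depends only on the class $[k,v] \in S(N)$, we obtain a continuous map over~$X$:
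\[
S(N) \to X \times S(V), \qquad [k,v] \mapsto (k \cdot o, f_k(v)),
\qquad \text{where} \quad
f_k(v) = \frac{\pr F(k e^{Rv} \cdot o)}{|\pr F(k e^{Rv} \cdot o)|}.
\]

By \eqref{eqn:Acute}, we have $\langle f_1(v), v \rangle > 0$ for all $v \in S(V)$.
The segment from $f_1(v)$ to $v$ thus avoids~$0$, and $f_1$ is homotopic to the identity of $S(V)$.
For $k \in K_0$, a path from $1$ to $k$ gives a homotopy from $f_1$ to~$f_k$.
Since $X = K_0 \cdot o$, our map is a homotopy equivalence on every fiber.
\hfill\qedsymbol

\begin{rmk}
Here is the picture in the Riemannian symmetric space $G/K$, which $\ell$ identifies with~$\p$.
Each point $x = g \cdot o$ of $G/H$ determines a totally geodesic subspace $gHK/K$.
Cocompactness provides a point of the $\Gamma$-orbit of the origin near this subspace, well defined up to bounded distance, and $F(x)$ is a continuous choice near its logarithm.
As $x$ goes to infinity, properness pushes this point away from the subspaces determined by the points of~$X$, whose union is~$\Cone$.
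Lemma~\ref{lem:Angle} says that $F(x)$ points roughly in the normal direction along which $x$ left~$X$.
\end{rmk}

\subsection{Link with tangential homogeneous spaces}

Setting $\phi(v) = F(e^{Rv} \cdot o)$ in the proof above gives the following.

\begin{coro} \label{cor:Nonlinear}
If $G/H$ admits compact quotients, then there is a continuous map $\phi \colon S(V) \to \p \smallsetminus \Cone$ such that $\langle \phi(v), v \rangle > 0$ for all $v \in S(V)$.
\end{coro}

By Kobayashi--Yoshino \cite[\S\,5.3]{KY05}, the tangential homogeneous space $(K \ltimes \p)/(K_H \ltimes \p_H)$ admits compact quotients if and only if some linear subspace of $\p$ of dimension $\dim V$ meets $\Cone$ only at~$0$.
Such a subspace is the graph of a linear map $V \to \p_H$.
Their condition therefore says exactly that there is a map $\phi$ as in Corollary~\ref{cor:Nonlinear} which is the restriction of a \emph{linear} map.
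It is conjectured that their condition holds whenever $G/H$ admits compact quotients \cite[Conj.\,9.6]{KMT26}.
Corollary~\ref{cor:Nonlinear} is a nonlinear form of this conjecture; we do not prove the linear one.

\begin{rmk}
Corollary~\ref{cor:Nonlinear} also recovers the Calabi--Markus phenomenon \cite{Kob89}: if $G$ and $H$ have the same real rank, then $\Cone = \p$, so a compact quotient can exist only if $V = 0$.
Theorem~\ref{thm:Main} alone does not detect this.
For example, $N$ is trivial when $H$ is the group of positive diagonal matrices in $G = \SL(2,\R)$.
\end{rmk}

\end{document}
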